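\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmAone}{Theorem A1}
\newtheorem*{thmAtwo}{Theorem A2}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\emptyset}{\varnothing}

\begin{document}

\title[Nondense orbits: a short proof]{Nondense orbits on homogeneous spaces:\\ a short proof of the winning property}
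\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an affine map of the quotient of a Lie group by a discrete subgroup. An, Guan and Kleinbock proved that the points whose orbit closures miss a suitably transversal submanifold $Z$ form a hyperplane absolute winning set. We give a short proof of this theorem, including its versions for orbits of subgroups and for flows. We show, with no assumption on the position of $Z$, that orbits starting in a certain winning set can approach $Z$ only tangentially. This reduces to a statement about a sequence of real-valued functions, which we prove directly from the rules of the game.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orbits that stay away from a submanifold}

Let $G$ be a Lie group with Lie algebra $\Lg$, and let $X=G/\Gamma$, where $\Gamma$ is a discrete subgroup. These are fixed throughout, and all manifolds are second countable. An \textsl{affine map} of $X$ is a map $f(h\Gamma)=g\sigma(h)\Gamma$, where $g\in G$ and $\sigma$ is an automorphism of $G$ with $\sigma(\Gamma)\subset\Gamma$. Given such a map, a one-parameter subgroup $F=\{g_t:t\in\RR\}$ of $G$, and a nonempty set $Z\subset X$, put
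\begin{align*}
E(f,Z)&=\big\{x\in X:\overline{\{f^n(x):n\ge0\}}\cap Z=\emptyset\big\},\\
E(F^+,Z)&=\big\{x\in X:\overline{\{g_tx:t\ge0\}}\cap Z=\emptyset\big\}.
\end{align*}
These sets are null for every ergodic probability measure of full support, yet they are often large in other senses. For a submanifold $Z$, the relevant hypothesis is transversality to the expanding directions. If $H$ is a Lie subgroup of $G$, one calls $Z$ \textsl{$H$-transversal} when $T_z(Hz)\not\subset T_zZ$ at all $z\in Z$. An $F$-transversal $Z$ is called \textsl{$(F,H)$-transversal} when $T_z(Hz)\not\subset T_zZ\oplus T_z(Fz)$ at all $z\in Z$.

For translations and flows, Kleinbock \cite{Kl} showed that the above sets have full Hausdorff dimension if $Z$ is compact and satisfies these conditions for the expanding horospherical subgroup. For toral endomorphisms and countable $Z$, winning properties in the sense of Schmidt \cite{Sc} were obtained in \cite{Da,BFK}. The stronger \textsl{hyperplane absolute winning} (HAW) property was established for tori by Broderick, Fishman and Simmons \cite{BFS}, and for the diagonal flow on $\mathrm{SL}_2(\RR)/\mathrm{SL}_2(\mathbb{Z})$ by Kleinbock and Weiss \cite{KW}. The general case is due to An, Guan and Kleinbock. Their theorems involve the maximally expanding horospherical subgroups $G_f^{\max}$ and $G_{F^+}^{\max}$, which are defined in \S\ref{S:linear}.

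\begin{thmAone}[\cite{AGK}]
If $f$ is an affine map of $X$ and $Z\subset X$ is a $G_f^{\max}$-transversal $C^1$ submanifold, then $E(f,Z)$ is HAW.
\end{thmAone}

\begin{thmAtwo}[\cite{AGK}]
If $F$ is a one-parameter subgroup of $G$ and $Z\subset X$ is an $(F,G_{F^+}^{\max})$-transversal $C^1$ submanifold, then $E(F^+,Z)$ is HAW.
\end{thmAtwo}

Both are special cases of \cite[Theorems 2.6 and 2.8]{AGK}, in which the initial point is confined to an orbit of a closed subgroup. Our purpose is to give a short proof of these general results, stated below as Theorems \ref{T:discrete} and \ref{T:continuous}. We refer to \cite{AGK} for their applications to geodesics and to values of functions at integer points, and to \cite{Wu} for recent work on the companion problem of bounded orbits.

\subsection{Orbits that approach a submanifold tangentially}

We identify every tangent space $T_xX$ with $\Lg$ by means of $\xi\mapsto\frac{d}{dt}\big|_{t=0}\exp(t\xi)x$. The tangent space to an orbit of a Lie subgroup then becomes the Lie algebra of that subgroup. An affine map satisfies $f(hx)=\sigma_f(h)f(x)$, where $\sigma_f(h)=g\sigma(h)g^{-1}$. Therefore its derivative is constant:
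\begin{equation}\label{E:df}
df_x=T\qquad\forall\,x\in X,\qquad\text{where } T:=d\sigma_f\in\mathrm{GL}(\Lg).
\end{equation}
For the translation by $g$ one has $T=\Ad g$. Let $\rho$ be the spectral radius of $T$, let $s$ be the largest size of a Jordan block of $T$ with eigenvalue of modulus $\rho$, and put
\[
a_n=(n+1)^{s-1}\rho^n,\qquad n\ge0.
\]
This is the order of growth of $\|T^n\|$. Everything will be deduced from the following theorem, which has no transversality hypothesis.

\begin{thmB}
Let $f$ be an affine map of $X$ with $\rho>1$, let $Z\subset X$ be any $C^1$ submanifold, and let $\psi:M\to X$ be a $C^1$ map from a manifold of positive dimension. Then there is an HAW set $S\subset M$ with the following property. If $y\in S$, and if $n_k\ge0$ are integers, not necessarily distinct, such that
\begin{equation}\label{E:limits}
f^{n_k}(\psi(y))\to z\in Z\qquad\text{and}\qquad a_{n_k}^{-1}T^{n_k}\to A\in\End(\Lg),
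\end{equation}
then $A(\im d\psi_y)\subset T_zZ$.
\end{thmB}

\subsection{Comparison with earlier proofs}

In \cite{AGK}, transversality is made quantitative before the game is played. This takes an estimate for the powers of $T$ that is uniform over compact families of subspaces (\S3 of that paper), estimates for multiplication in exponential coordinates (\S4.2), and the construction of a special neighborhood of $Z$ (\S4.3). The game is then played in stages with modified rules (\S4.4), and a lemma from \cite{BFS} transfers the result to the hyperplane absolute game.

We use transversality only after the game is over, and only at the single point $z$ in \eqref{E:limits}, so it never has to be made uniform. We also replace $Z$ by functions $\phi$ that vanish on it. The game then concerns the real-valued functions $\phi\circ f^n\circ\psi$, and the chain rule and the mean value theorem supply all the geometry. Finally, we play the hyperplane absolute game itself, by one greedy rule. The only result about games that we quote is the countable intersection property.

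Several ingredients are borrowed. Proposition \ref{P:game} is a nonlinear relative of the theorem on lacunary sequences of matrices in \cite[Theorem 4.1]{BFS}. Its proof combines the pigeonholing of hyperplanes from \cite[Lemma 2.1]{BFS} with a potential function of the kind used in \cite[Appendix C]{FSU} and \cite{NS}. Such potentials go back to Erd\H{o}s and Selfridge \cite{ES}. Level sets of smooth functions were used in connection with this game in \cite{FKMS}. Lemma \ref{L:linear} is a qualitative counterpart of \cite[Lemmas 3.2 and 3.3]{AGK}, and the passage to flows by thickening $Z$ along $F$ comes from \cite{Kl}.

\subsection{Organization of the paper}

Section \ref{S:main} contains the general forms of Theorems A1 and A2 and their deduction from Theorem B. The game is played in \S\ref{S:game}, and Theorem B is proved in \S\ref{S:proof}.

\section{The main theorems in general form}\label{S:main}

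\subsection{The hyperplane absolute game}

This game was introduced in \cite{BFKRW}, following \cite{Sc,Mc}. Its data are an open set $U\subset\RR^d$, a target $S\subset U$ and a number $\beta\in(0,\frac13)$. The first move is a closed ball $B_0\subset U$, picked by Bob. Given his ball $B_i$, of radius $r_i$, Alice names an affine hyperplane and removes its open $r'$-neighborhood for some $r'\le\beta r_i$. (We always take $r'=\beta r_i$.) Bob answers with a closed ball $B_{i+1}$ of radius $r_{i+1}\ge\beta r_i$ inside what is left of $B_i$. The set $S$ is \textsl{HAW on $U$} if, for every $\beta$, Alice can force $\bigcap_iB_i$ to meet $S$.

A subset of a $C^1$ manifold is \textsl{HAW} if it is HAW in every chart. A set containing an HAW set is clearly HAW. We will use the standard fact that \textit{a countable intersection of HAW subsets of a $C^1$ manifold is HAW}; see \cite{BFKRW} and \cite[Proposition 3.5]{KW}.

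\subsection{The leading term of $T^n$}\label{S:linear}

For an eigenvalue $\lambda$ of $T$, let $\Pi_\lambda$ be the spectral projection of $\Lg\otimes\CC$ onto the corresponding generalized eigenspace. Let $\Lambda$ be the set of eigenvalues of modulus $\rho$ that have a Jordan block of size $s$, and define
\[
P=\sum_{\lambda\in\Lambda}(T-\lambda)^{s-1}\Pi_\lambda .
\]
Since $\Lambda$ is stable under complex conjugation, $P$ is a real operator. It is the one denoted by $p(d\sigma_f)$ in \cite{AGK}.

For a subspace $\Lh\subset\Lg$, set $\Lh_f^{\max}=P\Lh$ if $\rho>1$, and $\Lh_f^{\max}=\{0\}$ otherwise. This is an abelian subalgebra, because for $\rho>1$ any two eigenvectors with eigenvalues of modulus $\rho$ commute. The connected subgroup with Lie algebra $\Lg_f^{\max}$ is denoted by $G_f^{\max}$. For a flow $F$, the same objects are formed from the translation by $g_1$ and carry the subscript $F^+$.

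\begin{lemma}\label{L:linear}
The sequence $a_n^{-1}T^n$ is bounded. If it converges to $A$ along a sequence $n_k\to\infty$, then for every subspace $\Lh\subset\Lg$ we have
\[
A\Lh\subset P\Lg\qquad\text{and}\qquad\dim A\Lh=\dim P\Lh .
\]
If in addition $\#\Lambda=1$, then $A\Lh=P\Lh$.
\end{lemma}

\begin{proof}
By the binomial formula,
\[
a_n^{-1}T^n=\sum_\lambda\ \sum_{0\le j<\dim\Lg}a_n^{-1}\binom nj\lambda^{n-j}\,(T-\lambda)^j\Pi_\lambda .
\]
All terms tend to zero except those with $\lambda\in\Lambda$ and $j=s-1$. In these, the modulus of the scalar coefficient tends to $\rho^{1-s}/(s-1)!>0$. So the sequence is bounded, and $A=\sum_{\lambda\in\Lambda}c_\lambda(T-\lambda)^{s-1}\Pi_\lambda$ with all $c_\lambda\ne0$. The summands act on distinct generalized eigenspaces. Hence $A$ has the same image and the same kernel as $P$, and it is a nonzero multiple of $P$ if $\#\Lambda=1$.
\end{proof}

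\subsection{Initial points on an orbit of a subgroup}

Let $H$ be a closed subgroup of $G$ with Lie algebra $\Lh$. Under our identification of tangent spaces with $\Lg$, Theorems 2.6 and 2.8 of \cite{AGK} read as follows.

\begin{theorem}\label{T:discrete}
Let $f$ be an affine map of $X$ and $Z\subset X$ a $C^1$ submanifold. Suppose that
\begin{equation}\label{E:finite}
T^n\Lh\not\subset T_zZ\qquad\forall\,z\in Z,\ n\ge0,
\end{equation}
and that at least one of the following holds:
\begin{itemize}
\item[(i)] $\dim(T_zZ\cap\Lg_f^{\max})<\dim\Lh_f^{\max}$ for all $z\in Z$;
\item[(ii)] $\#\Lambda=1$, and $\Lh_f^{\max}\not\subset T_zZ$ for all $z\in Z$.
\end{itemize}
Then $\{h\in H:hx\in E(f,Z)\}$ is HAW on $H$ for each $x\in X$.
\end{theorem}

\begin{theorem}\label{T:continuous}
Let $F=\{g_t=\exp(t\xi):t\in\RR\}$, let $Z\subset X$ be an $F$-transversal $C^1$ submanifold, and write $V_z=T_zZ\oplus\RR\xi$. Suppose that
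\begin{equation}\label{E:finite-flow}
(\Ad g_t)\Lh\not\subset V_z\qquad\forall\,z\in Z,\ t\ge0,
\end{equation}
and that at least one of the following holds:
\begin{itemize}
\item[(i)] $\dim(V_z\cap\Lg_{F^+}^{\max})<\dim\Lh_{F^+}^{\max}$ for all $z\in Z$;
\item[(ii)] $\Ad F$ is diagonalizable over $\RR$, and $\Lh_{F^+}^{\max}\not\subset V_z$ for all $z\in Z$.
\end{itemize}
Then $\{h\in H:hx\in E(F^+,Z)\}$ is HAW on $H$ for each $x\in X$.
\end{theorem}

\subsection{Proofs of the main theorems from Theorem B}

In both theorems, each of (i) and (ii) forces $\rho>1$ and $\dim H>0$. So we may apply Theorem B to the map $\psi:H\to X$, $\psi(h)=hx$. The curves $t\mapsto\exp(t\eta)h$ with $\eta\in\Lh$ show that $\im d\psi_h=\Lh$ for all $h\in H$.

\begin{proof}[Proof of Theorem \ref{T:discrete}]
Let $S\subset H$ be given by Theorem B. It suffices to show that $hx\in E(f,Z)$ for $h\in S$. Suppose instead that $f^{n_k}(hx)\to z\in Z$. After passing to a subsequence, $a_{n_k}^{-1}T^{n_k}$ has a limit $A$, and $n_k$ either is constant or tends to infinity. Theorem B gives $A\Lh\subset T_zZ$.

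If $n_k$ is constant, this contradicts \eqref{E:finite}. If $n_k\to\infty$, then by Lemma \ref{L:linear} the space $A\Lh$ lies in $T_zZ\cap P\Lg$ and has dimension $\dim P\Lh$, so (i) fails. When $\#\Lambda=1$ we have $P\Lh=A\Lh\subset T_zZ$, so (ii) fails as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:continuous}]
Let $f$ be the translation by $g_1$. The map $\RR\times Z\to X$, $(t,z)\mapsto g_{-t}z$, has derivative $(\tau,\eta)\mapsto(\Ad g_{-t})(\eta-\tau\xi)$. This derivative is injective, with image $(\Ad g_{-t})V_z$. Cover $\RR\times Z$ by countably many open sets on which the map is an embedding. Apply Theorem B to each of their images, and let $S\subset H$ be the intersection of the resulting HAW sets.

Suppose that $h\in S$ and $g_{t_k}hx\to z\in Z$, where $t_k\ge0$. Put $n_k=\lfloor t_k\rfloor$. Pass to a subsequence as in the previous proof, and arrange also that $t_k-n_k\to t\in[0,1]$. Then $f^{n_k}(hx)\to g_{-t}z$, so that $A\Lh\subset(\Ad g_{-t})V_z$. In other words,
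\[
W:=(\Ad g_t)A\Lh\subset V_z .
\]
If $n_k$ is a constant $n$, then $W=(\Ad g_{t+n})\Lh$, contrary to \eqref{E:finite-flow}. Let $n_k\to\infty$. The operator $\Ad g_t$ commutes with $T$, and so it preserves $P\Lg$. By Lemma \ref{L:linear}, $W$ lies in $V_z\cap P\Lg$ and has dimension $\dim P\Lh$, so (i) fails. If $\Ad F$ is diagonalizable over $\RR$, then so is $\ad\xi$. In that case $\Lambda=\{\rho\}$, and $\Ad g_t$ acts on $P\Lg$ as the scalar $\rho^t$. Thus $P\Lh=W\subset V_z$, and (ii) fails as well.
\end{proof}

\begin{proof}[Proof of Theorems A1 and A2]
For $\Lh=\Lg$, the transversality assumed in these theorems is condition (i), and it implies \eqref{E:finite} and \eqref{E:finite-flow} respectively. The two proofs above apply verbatim with $\psi$ the identity map of $X$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(1)] Conditions \eqref{E:finite} and \eqref{E:finite-flow} were used only for constant $n_k$. Without them, the proofs show that the $\omega$-limit set of $hx$ misses $Z$ for all $h\in S$. This recovers \cite[Remark 4.7]{AGK}.
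\item[(2)] The group $H$ entered only through the equality $\im d\psi_h=\Lh$. Hence the orbit $Hx$ may be replaced by any $C^1$ submanifold $Y\subset X$ such that the hypotheses hold with $\Lh=T_yY$ for each $y\in Y$. For example, if $\rho>1$, if $Z$ is countable, and if $Y$ is a $C^1$ curve nowhere tangent to $\ker P$, then $Y\cap E(f,Z)$ is HAW on $Y$.
\end{itemize}
\end{remark}

\section{Small values of a sequence of functions}\label{S:game}

In this section, all we need to know about the numbers $a_n$ is that $a_0=1$ and $a_{n+1}\ge\rho a_n$, where $\rho>1$. We use the convention $\inf\emptyset=+\infty$.

\begin{proposition}\label{P:game}
Let $U\subset\RR^d$ be open, $d\ge1$, and let $\Phi_n:U\to\RR$, $n\ge0$, be $C^1$ functions. Suppose that for every closed ball $B_0\subset U$ and every $\varepsilon>0$ there is $\delta>0$ such that, for all $n\ge0$ and $u,v\in B_0$,
\begin{equation}\label{E:equi}
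a_n\|u-v\|\le2\delta\quad\Longrightarrow\quad\|\nabla\Phi_n(u)-\nabla\Phi_n(v)\|\le\varepsilon a_n .
\end{equation}
Then for every $c>0$ the set
\[
S_c=\Big\{u\in U:\ \inf\big\{|\Phi_n(u)|:n\ge0,\ \|\nabla\Phi_n(u)\|\ge ca_n\big\}>0\Big\}
\]
is HAW on $U$.
\end{proposition}

\begin{proof}
Fix $\beta$ and Bob's first ball $B_0$. Put $\varepsilon=c\beta/8$, and take $\delta$ as in \eqref{E:equi}. When Bob has played $B_i$, of radius $r_i$, define
\begin{align*}
\Delta_{n,i}&=\big\{u\in B_i:|\Phi_n(u)|\le\varepsilon a_nr_i,\ \|\nabla\Phi_n(u)\|\ge ca_n\big\},\\
\cN_i&=\big\{n\ge0:a_nr_i\le\delta,\ \Delta_{n,i}\ne\emptyset\big\}.
\end{align*}
Each $\cN_i$ is finite, and $\Delta_{n,i+1}\subset\Delta_{n,i}\cap B_{i+1}$.

\smallskip
\textsl{Step 1: Hyperplanes.} For $n\in\cN_i$, pick $v_n\in\Delta_{n,i}$, and let $e_n$ be the unit vector in the direction of $\nabla\Phi_n(v_n)$. For $u\in\Delta_{n,i}$, the mean value theorem and \eqref{E:equi} give
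\[
|\la\nabla\Phi_n(v_n),u-v_n\ra|\le|\Phi_n(u)-\Phi_n(v_n)|+\varepsilon a_n\|u-v_n\|\le4\varepsilon a_nr_i .
\]
Dividing by $\|\nabla\Phi_n(v_n)\|\ge ca_n$, we obtain $|\la e_n,u-v_n\ra|\le\beta r_i/2$.

Cut $B_i$ into pieces of diameter less than $\beta r_i/6$, and the unit sphere into pieces of diameter less than $\beta/6$. Sort the indices $n\in\cN_i$ into classes according to the pieces that contain $v_n$ and $e_n$. By scaling, this can be done with at most $N$ classes, where $N$ depends only on $d$ and $\beta$. If $m$ and $n$ are in the same class and $u\in\Delta_{n,i}$, then
\begin{equation}\label{E:slab}
|\la e_m,u-v_m\ra|\le|\la e_n,u-v_n\ra|+2r_i\|e_m-e_n\|+\|v_m-v_n\|<\beta r_i .
\end{equation}

\smallskip
\textsl{Step 2: The strategy.} Fix $\gamma>0$ so small that $q:=\beta^{-\gamma}(1-1/N)<1$. In round $i$, give the index $n$ the weight $(a_nr_i)^{-\gamma}$. Alice selects a class of largest total weight, takes any $m$ in it, and names the hyperplane $\{u:\la e_m,u-v_m\ra=0\}$. By \eqref{E:slab}, every $n$ in that class has $\Delta_{n,i+1}=\emptyset$, and so belongs to no later set $\cN_j$. If $\cN_i$ is empty, she names a hyperplane through the center of $B_i$, which forces $r_{i+1}\le r_i/2$.

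This strategy makes $r_i\to0$. Otherwise $\bigcup_i\cN_i$ would be finite. Since each round with $\cN_i\ne\emptyset$ removes an index for good, all but finitely many rounds would then at least halve the radius, which is absurd. So $\bigcap_iB_i$ is a single point $u_\infty$.

\smallskip
\textsl{Step 3: Alice wins.} Let $w_i=\sum_{n\in\cN_i}(a_nr_i)^{-\gamma}$. The class selected in round $i$ has weight at least $w_i/N$. An index $n\in\cN_{i+1}$ either lies in one of the other classes of $\cN_i$, or satisfies $a_nr_i>\delta$. Since $r_{i+1}\ge\beta r_i$, it follows that
\[
w_{i+1}\le\beta^{-\gamma}\Big(\big(1-\tfrac1N\big)w_i+\sum_{n:\,a_nr_i>\delta}(a_nr_i)^{-\gamma}\Big)\le qw_i+\frac{(\beta\delta)^{-\gamma}}{1-\rho^{-\gamma}} .
\]
As $q<1$, the sequence $w_i$ is bounded. Choose $0<\kappa<\min\{\delta,r_0\}$ such that $\kappa^{-\gamma}>\sup_iw_i$.

Given $n\ge0$, let $i$ be the first index with $a_nr_i\le\kappa$. Then $i\ge1$, and hence $a_nr_i>\beta\kappa$. The weight of $n$ in round $i$ exceeds $w_i$, so $n\notin\cN_i$. Since $a_nr_i\le\delta$, this means that $\Delta_{n,i}=\emptyset$. But $u_\infty\in B_i$, and therefore
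\[
\|\nabla\Phi_n(u_\infty)\|\ge ca_n\quad\Longrightarrow\quad|\Phi_n(u_\infty)|>\varepsilon a_nr_i>\varepsilon\beta\kappa .
\]
The last bound does not depend on $n$, so $u_\infty\in S_c$.
\end{proof}

\section{Proof of Theorem B}\label{S:proof}

Let $S$ be the set of all $y\in M$ with the property stated in the theorem. We must show that $S$ is HAW in every chart, so we may take $M$ to be an open set $U\subset\RR^d$.

Each point of $Z$ has a neighborhood $Z'$ in $Z$ that lies in a slice $\{x_1=\dots=x_l=0\}$ of a $C^1$ chart of $X$, where $l$ is the codimension of $Z$. Multiply these coordinates by a bump function equal to $1$ near the point, and shrink $Z'$. This gives compactly supported $C^1$ functions $\phi_1,\dots,\phi_l$ on $X$ such that
\begin{equation}\label{E:defining}
\phi_1(z)=\dots=\phi_l(z)=0,\qquad T_zZ=\bigcap_{j=1}^l\ker(d\phi_j)_z\qquad\forall\,z\in Z'.
\end{equation}
Countably many such sets $Z'$ cover $Z$. By the countable intersection property, we may assume that $Z=Z'$.

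Let $\phi$ be one of the functions $\phi_j$, and put $\Phi_n=\phi\circ f^n\circ\psi$. By \eqref{E:df} and the chain rule,
\begin{equation}\label{E:chain}
a_n^{-1}(d\Phi_n)_u=d\phi_{f^n(\psi(u))}\circ(a_n^{-1}T^n)\circ d\psi_u .
\end{equation}
Let us check \eqref{E:equi}. Fix an inner product on $\Lg$, and with it a Riemannian metric on $X$. The map $d\phi:X\to\Lg^*$ is continuous and compactly supported, so it is bounded and uniformly continuous. On a closed ball $B_0\subset U$, the map $d\psi$ is also bounded and uniformly continuous. In view of Lemma \ref{L:linear}, one constant $C$ bounds the norms of all three factors in \eqref{E:chain} for $u\in B_0$ and $n\ge0$. In particular, $f^n\circ\psi$ is $C^2a_n$-Lipschitz on $B_0$.

Now let $u,v\in B_0$ satisfy $a_n\|u-v\|\le2\delta$, and write $x=f^n(\psi(u))$ and $x'=f^n(\psi(v))$. Then $\|u-v\|\le2\delta$ and $\dist(x,x')\le2C^2\delta$, while
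\[
a_n^{-1}\|\nabla\Phi_n(u)-\nabla\Phi_n(v)\|\le C^2\big(\|d\phi_x-d\phi_{x'}\|+\|d\psi_u-d\psi_v\|\big).
\]
The right-hand side tends to zero with $\delta$, uniformly in $n$, $u$ and $v$. So Proposition \ref{P:game} applies, and the set $S(\phi):=\bigcap_{m\ge1}S_{1/m}$ is HAW on $U$.

Suppose that $y\in S(\phi)$ and that \eqref{E:limits} holds. Then $\Phi_{n_k}(y)\to\phi(z)=0$, and by \eqref{E:chain},
\[
a_{n_k}^{-1}(d\Phi_{n_k})_y\to d\phi_z\circ A\circ d\psi_y .
\]
If this limit were nonzero, we would have $\|\nabla\Phi_{n_k}(y)\|\ge a_{n_k}/m$ for some $m$ and all large $k$, contradicting $y\in S_{1/m}$. Hence $A(\im d\psi_y)\subset\ker d\phi_z$. By \eqref{E:defining}, it follows that $S$ contains the HAW set $\bigcap_{j=1}^lS(\phi_j)$, which is understood to be $U$ if $l=0$. \qed

\end{document}
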